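\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Bog}{\mathrm{Bog}}
\newcommand{\refe}{\mathrm{ref}}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title{A Short Proof of the Bogoliubov Approximation for a Dense Bose Gas of Large Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Bose gas of volume $\Lambda$ and density $\rho$ with coupling constant $\rho^{-1}$, Petrat, Pickl and Soffer proved that the Bogoliubov dynamics approximates the $N$-body wave function in norm, with an error of order $(\Lambda^3/\rho)^{1/2}$. We give a short, self-contained proof of their theorem. Once the Hartree evolution is removed, the exact and the Bogoliubov generator are band matrices in the number of excitations, and a single identity gives the entries of both. The only a priori estimate is a Gronwall inequality for one bounded weight along the exact dynamics. We use no auxiliary evolution and no moment or regularity bounds for the Bogoliubov solution. Three moments of the initial number of excitations suffice instead of four, and the potential need not be repulsive. The same Gronwall inequality also gives the many-body estimates behind their result on sound waves.
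\end{abstract}

\noindent
\textbf{MSC class:} 35Q40, 35Q55, 81V70, 82C10

\section{Introduction}

Effective equations for the time evolution of many bosons have a long history in mathematical physics. In the mean-field limit, where $N$ particles in a volume of order one interact with coupling constant $N^{-1}$, a condensate follows the Hartree equation; see, e.g., \cite{hepp,gv,rs,pickl} and the review \cite{napreview}. This is a statement about reduced density matrices. To approximate the wave function itself, one has to include the pairs of particles which, as Bogoliubov predicted \cite{bog}, are scattered out of the condensate.

Bogoliubov's theory was justified for the low-lying spectrum in \cite{seiringer,lnss} and for the dynamics in \cite{gmm,lns,nn,nnnote,mpp}, among other works. Recent refinements in the mean-field limit concern the growth of the error in time \cite{bbm} and exponential bounds on the number of excitations \cite{grd}.

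Here the volume $\Lambda$ and the density $\rho=N/\Lambda$ are both large, and the coupling constant is $\rho^{-1}$. This scaling is due to Derezi\'nski and Napi\'orkowski \cite{dn}. Its dynamics was studied by Deckert, Fr\"ohlich, Pickl and Pizzo \cite{dfpp}, and Petrat, Pickl and Soffer \cite{pps} proved the norm approximation for $\Lambda^3\ll\rho$. Lampart, Pickl and Spruck \cite{lps} have since treated this regime in the presence of an impurity. On the torus, the Hartree description is also known when $\Lambda\to\infty$ is taken before $\rho\to\infty$ \cite{fk,ferretti}, but those results are not norm approximations.

Our main result is a short proof of the norm approximation of \cite{pps}. The original proof introduces an auxiliary $N$-body evolution, solves a hierarchy of moment inequalities for it, and compares it once with the Schr\"odinger and once with the Bogoliubov evolution. The other established route \cite{lns,nn}, whose framework is also that of \cite{lps}, transforms the Hamiltonian with a time-dependent excitation map, estimates the remainder terms one by one, and propagates moments along the Bogoliubov evolution. We need no auxiliary evolution, we never differentiate the excitation map, and the only bound we use on the Bogoliubov solution is conservation of its norm. With $k$ the number of excitations and $\nu=(k+\Lambda)/\rho$, the argument has three steps.
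\begin{enumerate}
\item After removing the Hartree evolution, both generators are band matrices in $k$, built from the same kernel. For bounded $\nu$ their entries are $O(\rho\nu)$ and differ by $O(\rho\nu^{3/2})$.
\item Consequently each power of $w=\min\{1,\nu\}$ satisfies a closed Gronwall inequality along the exact dynamics. Thus $w$ stays of order $\Lambda/\rho$.
\item The exact solution, cut off sharply at $\nu=1$, solves the Bogoliubov equation up to an error $O(\rho w^{3/2})$, because the terms produced by the cutoff are no larger than those already present. This gives the rate $\rho(\Lambda/\rho)^{3/2}$.
\end{enumerate}
The second step also gives the bounds on all moments of the number of excitations, which are the main technical result of \cite{pps} and the many-body input to its theorem on sound waves.

Several ingredients come from earlier work. The excitation map and its action on creation and annihilation operators are from \cite{lnss,lns}. The centered interaction kernel appears in \cite{mpp,pps} and goes back to the method of \cite{pickl}. A weight that saturates at $k\approx\rho$ was used in \cite{dfpp}, and its powers in \cite{pps}; we shift it by $\Lambda$, which decouples the moment hierarchy. The interaction picture is used in \cite{gv}, band matrices in the number of excitations in \cite{liebsolovej}, and cutoffs in this number in \cite{rs,dfpp,nnnote}. The bound on pair creation in Lemma~\ref{lem_gen} is of a standard type. Our contribution is to combine these tools so that one estimate on the generators and one a priori bound suffice.

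The paper is organized as follows. Section~\ref{sec_results} contains the setting and the results. The first step above is carried out in Section~\ref{sec_gen}, the second in Section~\ref{sec_weight}, and the third in Section~\ref{sec_proofs}, where the theorems are proved.

\section{Main Results}\label{sec_results}

\subsection{The Condensate and Its Excitations}\label{sec_setting}

Let $N\geq 2$, $\Lambda\geq 1$ and $\rho=N/\Lambda$, and let $v\in L^1(\RRR^3)\cap L^\infty(\RRR^3)$ be real and even. For a normalized symmetric $\Psi_N^0\in L^2(\RRR^{3N})$ we set $\Psi_N^t=e^{-itH_N}\Psi_N^0$, where
\begin{equation}
H_N=-\sum_{j=1}^N\Delta_j+\frac1\rho\sum_{1\leq j<k\leq N}v(x_j-x_k).
\end{equation}
The condensate is a normalized mild solution $\varphi\in C([0,T],L^2(\RRR^3))$ of the Hartree equation
\begin{equation}\label{hartree}
i\partial_t\varphi_t=h_t\varphi_t,\qquad h_t=-\Delta+\frac{N-1}{\rho}\big(v*|\varphi_t|^2-\mu_t\big),\qquad \mu_t=\frac12\int\big(v*|\varphi_t|^2\big)|\varphi_t|^2 .
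\end{equation}
Throughout, as in \cite{pps}, we assume that
\begin{equation}\label{sup_bound}
\sup_{0\leq t\leq T}\|\varphi_t\|_\infty\leq M\Lambda^{-1/2},\qquad\text{and we set}\qquad b:=\|v\|_\infty+M^2\|v\|_1 .
\end{equation}

Let $q_t=1-|\varphi_t\rangle\langle\varphi_t|$. The excitations live in the bosonic Fock space $\Fock_t$ over $q_tL^2(\RRR^3)$, regarded as a subspace of the Fock space over $L^2(\RRR^3)$. We write $\Num$ for the number operator, $P_k$ for the projector onto the $k$-particle sector, and $\chi^{(k)}=P_k\chi$. The creation and annihilation operators are $a^\dagger(f)=\int f(x)a_x^\dagger\,dx$ and $a(f)=\int\overline{f(x)}a_x\,dx$. For $\chi\in\Fock_t$ put
\begin{equation}\label{J_def}
J_t\chi:=\sum_{k=0}^N\varphi_t^{\otimes(N-k)}\otimes_s\chi^{(k)}=\sum_{k=0}^N\frac{a^\dagger(\varphi_t)^{N-k}}{\sqrt{(N-k)!}}\,\chi^{(k)} .
\end{equation}
Since $a(\varphi_t)\chi=0$, the terms of this sum are orthogonal and have norms $\|\chi^{(k)}\|$. Thus $J_t$ maps the sectors $k\leq N$ of $\Fock_t$ unitarily onto the symmetric subspace of $L^2(\RRR^{3N})$, and it vanishes on the sectors $k>N$. Its adjoint is the excitation map of \cite{lnss}.

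For $\ell\in\NNN$ we say that $\chi\in\Fock_0$ \emph{satisfies the $\ell$-th moment condition}, with constant $c_\ell$, if
\begin{equation}\label{moment_cond}
\sum_{k=0}^N\Big(\frac kN\Big)^{\ell}\,\|\chi^{(k)}\|^2\leq c_\ell\,\rho^{-\ell}.
\end{equation}
This allows for order $\Lambda$ excitations. If $J_0^*\Psi_N^0$ satisfies the $\ell$-th and the $j$-th moment condition, then Lemma~\ref{lem_weight} below implies
\begin{equation}\label{moments}
\sum_{k=0}^N\Big(\frac kN\Big)^{\ell}\,\|P_kJ_t^*\Psi_N^t\|^2\leq A_\ell(t)\,\rho^{-\ell}+A_j(t)\Big(\frac\Lambda\rho\Big)^{j},\qquad A_\ell(t):=2^\ell(1+c_\ell)\,e^{C_\ell bt}.
\end{equation}
Up to the constants, this is the tail estimate in \cite[Lemma~4.2]{pps}.

\begin{notation}
The letter $C$ denotes numerical constants, and $C_\ell$ constants that depend only on $\ell$. Their values may change from line to line. Scalar products are antilinear in the first argument.
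\end{notation}

\subsection{Norm Approximation by the Bogoliubov Dynamics}

Let $K^{(1)}_t=q_t\widetilde K^{(1)}_tq_t$ and $K^{(2)}_t=(q_t\otimes q_t)\widetilde K^{(2)}_t$, where
\begin{equation}
\widetilde K^{(1)}_t(x,y)=\Lambda\varphi_t(x)v(x-y)\overline{\varphi_t(y)},\qquad \widetilde K^{(2)}_t(x,y)=\Lambda\varphi_t(x)v(x-y)\varphi_t(y).
\end{equation}
The Bogoliubov equation is $i\partial_t\chi_t=H_t^{\Bog}\chi_t$, with $H_t^{\Bog}=d\Gamma(h_t)+Q_t$ and
\begin{equation}\label{Q_def}
Q_t=\iint\Big(K^{(1)}_t(x,y)\,a_x^\dagger a_y+\tfrac12K^{(2)}_t(x,y)\,a_x^\dagger a_y^\dagger+\tfrac12\overline{K^{(2)}_t(x,y)}\,a_xa_y\Big)\,dx\,dy .
\end{equation}
By a solution we mean a family $\chi_t\in\Fock_t$ of constant norm whose components solve this equation in the mild sense, that is, in the form \eqref{two_eqs} below. For well-posedness see \cite[Theorem~7]{lns} and Remark~\ref{rem_wp}.

\begin{theorem}\label{thm_main}
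Assume \eqref{sup_bound}. Let $\chi_0\in\Fock_0$ be normalized and satisfy the third moment condition, and let $\chi_t$ be the solution of the Bogoliubov equation. Then for $0\leq t\leq T$,
\begin{equation}\label{main_bound}
\big\|\Psi_N^t-J_t\chi_t\big\|\leq 3\sqrt{\big\|\Psi_N^0-J_0\chi_0\big\|}+C\sqrt{1+c_3}\;e^{Cbt}\sqrt{\frac{\Lambda^3}{\rho}} .
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec_proofs}.

\begin{remark}
~
\begin{itemize}
\item[(a)] Theorem~\ref{thm_main} contains \cite[Theorem~2.2]{pps}. There $v\geq0$ and the moment conditions for $1\leq\ell\leq4$ are assumed, and the first constant is $6$.
\item[(b)] The potential and the condensate enter the estimates only through $\|v\|_\infty\leq b$ and $\||v|*|\varphi_t|^2\|_\infty\leq b/\Lambda$. These two bounds can replace \eqref{sup_bound}. The space dimension plays no role.
\end{itemize}
\end{remark}

\subsection{Sound Waves}

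The second theorem of \cite{pps} concerns a condensate that is a local perturbation of a flat reference state. Suppose that
\begin{equation}\label{ref_split}
e^{i\vartheta_t}\Lambda^{1/2}\varphi_t=\varphi_t^{(\refe)}+\epsilon_t,\qquad \|\epsilon_t\|\leq M,\qquad \|p_t^{(\refe)}\epsilon_t\|\leq M\Lambda^{-1/2}\qquad(0\leq t\leq T),
\end{equation}
where $\vartheta_t\in\RRR$ and $p_t^{(\refe)}=1-q_t^{(\refe)}$ is the orthogonal projector onto the span of $\varphi_t^{(\refe)}$. The bounds in \eqref{sup_bound} and \eqref{ref_split} are statements about the Hartree equation alone. They are the one-body propagation estimates of \cite{dfpp}, on which \cite{pps} also relies. We take them as hypotheses and do not reprove them. Given these bounds, the following is \cite[Theorem~2.5]{pps}.

\begin{theorem}\label{thm_sound}
Assume \eqref{sup_bound}, \eqref{ref_split} and $\Lambda\leq c\rho^{1-\varepsilon}$ for some $c>0$ and $0<\varepsilon<1$. Let $J_0^*\Psi_N^0$ satisfy the moment conditions for $\ell=1$ and $\ell=\lceil1/\varepsilon\rceil$. Let $\gamma_t$ be the one-body reduced density matrix of $\Psi_N^t$, with trace one. Then for $0\leq t\leq T$,
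\begin{equation}
\Big\|\Lambda\,q_t^{(\refe)}\gamma_t\,q_t^{(\refe)}-|\epsilon_t\rangle\langle\epsilon_t|\Big\|_{\mathrm{tr}}\leq D(t)\bigg(\Lambda^{-1/2}+\sqrt{\frac\Lambda\rho}\,\bigg),
\end{equation}
where $D(t)$ is continuous, non-decreasing and independent of $\Lambda$ and $\rho$.
\end{theorem}

\section{The Dynamics of the Excitations}\label{sec_gen}

\subsection{Removing the Hartree Evolution}

Define the centered interaction kernel
\begin{equation}
W_t(x,y):=v(x-y)-\big(v*|\varphi_t|^2\big)(x)-\big(v*|\varphi_t|^2\big)(y)+2\mu_t .
\end{equation}
It is real and symmetric. Its last three terms are each bounded by $\min\{\|v\|_\infty,b/\Lambda\}$. Hence, for all $x$,
\begin{equation}\label{W_props}
\int W_t(x,y)|\varphi_t(y)|^2dy=0,\qquad \|W_t\|_\infty\leq4b,\qquad \int|W_t(x,y)|\,|\varphi_t(y)|^2dy\leq\frac{4b}{\Lambda}.
\end{equation}
Both dynamics can be expressed through $W_t$. By \eqref{hartree},
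\begin{equation}\label{H_split}
H_N=\sum_{j=1}^N(h_t)_j+V_t,\qquad V_t:=\frac1\rho\sum_{j<k}W_t(x_j,x_k).
\end{equation}
Since $q_t(\varphi_tf)=\varphi_t\,(f-\int f|\varphi_t|^2)$, the projectors in $K^{(1)}_t$ and $K^{(2)}_t$ center $v$ in each variable, so
\begin{equation}\label{K_W}
K^{(1)}_t(x,y)=\Lambda\varphi_t(x)W_t(x,y)\overline{\varphi_t(y)},\qquad K^{(2)}_t(x,y)=\Lambda\varphi_t(x)W_t(x,y)\varphi_t(y).
\end{equation}

The operators $h_t+\Delta$ and $V_t$ are bounded and norm continuous in $t$. In particular, $h_t$ generates a unitary propagator $u_t$ with $\varphi_t=u_t\varphi_0$. Its second quantization $\Gamma_t=\bigoplus_ku_t^{\otimes k}$ maps $\Fock_0$ unitarily onto $\Fock_t$, commutes with every $P_k$, and satisfies $J_t\Gamma_t=\Gamma_tJ_0$. We work with the vectors
\begin{equation}
\Phi_t:=\Gamma_t^*J_t^*\Psi_N^t=J_0^*\Gamma_t^*\Psi_N^t,\qquad \xi_t:=\Gamma_t^*\chi_t
\end{equation}
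in the fixed space $\Fock_0$. Duhamel's formula for \eqref{H_split} gives $i\partial_t(\Gamma_t^*\Psi_N^t)=\Gamma_t^*V_t\Psi_N^t$, which requires no regularity because $V_t$ is bounded. The Schr\"odinger and the Bogoliubov equation therefore read
\begin{equation}\label{two_eqs}
i\partial_t\Phi_t=G_t\Phi_t,\qquad i\partial_t\xi_t=B_t\xi_t,\qquad\text{with}\quad G_t:=\Gamma_t^*J_t^*V_tJ_t\Gamma_t,\quad B_t:=\Gamma_t^*Q_t\Gamma_t .
\end{equation}
Here $G_t$ is bounded and self-adjoint, and $\Phi_t$ is a $C^1$ function with values in the sectors $k\leq N$. The operator $B_t$ is symmetric on vectors with finitely many components. The components of $\xi_t$ are $C^1$, and its equation holds sector by sector.

\subsection{Estimating the Generators}

For an operator $A$ we write $A_{lk}=P_lAP_k$, and we call $A$ \emph{banded} if $A_{lk}=0$ for $|l-k|>2$. Each of the five diagonals of a banded operator maps different sectors to orthogonal ones. Therefore
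\begin{equation}\label{band}
\|A_{lk}\|\leq f(k)\ \text{ for all }l,k\qquad\Longrightarrow\qquad\|A\Phi\|\leq5\,\|f(\Num)\Phi\| .
\end{equation}
We measure the number of excitations by $\nu_k:=(k+\Lambda)/\rho$. Since $\Lambda\geq1$,
\begin{equation}\label{neighbors}
\tfrac13\nu_k\leq\nu_l\leq3\nu_k\qquad\text{for }|l-k|\leq2 .
\end{equation}

\begin{lemma}\label{lem_gen}
The operators $G=G_t$ and $B=B_t$ are banded, and
\begin{equation}\label{gen_bounds}
\|B_{lk}\|\leq Cb\rho\,\nu_k,\qquad\|G_{lk}-B_{lk}\|\leq Cb\rho\,\big(\nu_k^{3/2}+\nu_k^2\big).
\end{equation}
In particular, $\|G_{lk}\|\leq Cb\rho\,\nu_k$ if $\nu_k\leq3$.
\end{lemma}

\begin{proof}
We drop the index $t$. Since $\Gamma$ is unitary and preserves the sectors, it suffices to consider $J^*VJ$ and $Q$ in place of $G$ and $B$. Let $\zeta,\eta\in\Fock$ be unit vectors in the sectors $l$ and $k$, respectively.

\textbf{The entries.} Let $J'$ be the map \eqref{J_def} with $N-2$ in place of $N$. Commuting $a_xa_y$ through the power of $a^\dagger(\varphi)$ by means of $[a_x,a^\dagger(\varphi)]=\varphi(x)$ gives
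\begin{equation}\label{key_identity}
a_xa_yJ\eta=J'\sum_{j=0}^2\theta_j(k)\,X_j\eta ,
\end{equation}
where
\begin{align*}
X_0&=N\varphi(x)\varphi(y), & X_1&=\sqrt N\big(\varphi(x)a_y+\varphi(y)a_x\big), & X_2&=a_xa_y,\\
\theta_0(k)&=\tfrac1N\sqrt{(N-k)(N-k-1)}, & \theta_1(k)&=\sqrt{1-k/N}, & \theta_2(k)&=1
\end{align*}
for $k\leq N$, and $\theta_j(k)=0$ for $k>N$. The sum in \eqref{key_identity} lies in the sectors of $\Fock$ with at most $N-2$ particles, where $J'$ is isometric. We insert \eqref{key_identity} into $\scp{J\zeta}{VJ\eta}=\frac1{2\rho}\iint W\scp{a_xa_yJ\zeta}{a_xa_yJ\eta}$ and obtain
\begin{equation}\label{G_T}
(J^*VJ)_{lk}=\sum_{i,j=0}^2\theta_i(l)\theta_j(k)\,T^{ij}_{lk},\qquad \scp{\zeta}{T^{ij}\eta}:=\frac1{2\rho}\iint W(x,y)\,\scp{X_i\zeta}{X_j\eta}\,dx\,dy .
\end{equation}
The block $T^{ij}_{lk}$ vanishes unless $l-i=k-j$, so each $T^{ij}$ is banded.

By the first property in \eqref{W_props}, every term containing $|\varphi(x)|^2$ or $|\varphi(y)|^2$ integrates to zero. This removes $T^{00}$, $T^{01}$, $T^{10}$ and two of the four terms of $T^{11}$. By \eqref{K_W} and $N/\rho=\Lambda$, the remaining terms with $i+j=2$ are exactly those in \eqref{Q_def}:
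\begin{equation}\label{Q_T}
Q=T^{11}+T^{20}+T^{02}.
\end{equation}

\textbf{Size of the entries.} We claim that
\begin{equation}\label{T_bound}
\|T^{ij}_{lk}\|\leq Cb\rho\,\nu_k^{(i+j)/2}.
\end{equation}
From \eqref{W_props}, $\int\|a_y\eta\|^2dy=k$ and $\iint\|a_xa_y\eta\|^2dx\,dy\leq k^2$ we get
\[
\iint|W|\,\|X_1\eta\|^2\leq4N\,\frac{4b}{\Lambda}\,k\leq16b\rho^2\nu_k,\qquad\iint|W|\,\|X_2\eta\|^2\leq4bk^2\leq4b\rho^2\nu_k^2 .
\]
The Cauchy--Schwarz inequality and \eqref{neighbors} now give \eqref{T_bound} for all $i,j\geq1$.

It remains to treat $T^{20}$, since $T^{02}$ is its adjoint. With $K_x=K^{(2)}(x,\cdot)$ we have
\[
\scp{\zeta}{T^{20}\eta}=\frac12\int\scp{a_x\zeta}{a^\dagger(K_x)\eta}\,dx,\qquad \|a^\dagger(K_x)\eta\|^2=\|K_x\|^2+\|a(K_x)\eta\|^2 .
\]
By \eqref{K_W}, \eqref{W_props} and Cauchy--Schwarz in $y$,
\[
\|K_x\|^2\leq16b^2\Lambda|\varphi(x)|^2,\qquad \|a(K_x)\eta\|^2\leq4b\Lambda|\varphi(x)|^2\int|W(x,y)|\,\|a_y\eta\|^2dy .
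\]
Integrating over $x$ and using \eqref{W_props} again yields $\int\|a^\dagger(K_x)\eta\|^2dx\leq16b^2(\Lambda+k)$. As $l=k+2$, it follows that $|\scp{\zeta}{T^{20}\eta}|\leq2b\sqrt{(k+2)(k+\Lambda)}\leq Cb\rho\nu_k$. This proves \eqref{T_bound}.

\textbf{Conclusion.} The bound on $B$ follows from \eqref{Q_T} and \eqref{T_bound}. Subtracting \eqref{Q_T} from \eqref{G_T} leaves
\[
\sum_{i+j=2}\big(\theta_i(l)\theta_j(k)-1\big)\,T^{ij}_{lk}+\sum_{i+j\geq3}\theta_i(l)\theta_j(k)\,T^{ij}_{lk}.
\]
For all $k$ we have $0\leq\theta_j(k)\leq1$ and $1-\theta_j(k)\leq(k+1)/N\leq\nu_k$. The coefficients in the first sum are thus at most $\nu_l+\nu_k\leq4\nu_k$ in absolute value, and \eqref{T_bound} gives the bound on $G-B$.
\end{proof}

\begin{remark}\label{rem_wp}
The bound on $B$ also makes the Bogoliubov equation well posed for all $\chi_0\in\Fock_0$, by the argument of \cite{gv}. On a unit vector with at most $k$ particles, the $n$-th term of the Dyson series over a time $\tau$ is bounded by $\frac1{n!}(Cb\tau)^n\prod_{m=0}^{n-1}(k+\Lambda+2m)$. For $2Cb\tau<1$ the series converges, also after applying $\Num$, to a solution of constant norm. Density and iteration give existence for all data. Every solution has a constant scalar product with those given by the series, and this implies uniqueness.
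\end{remark}

\section{Comparison of the Two Evolutions}

\subsection{A Bounded Weight Function}\label{sec_weight}

Let $w(k):=\min\{1,\nu_k\}$. We also write $w$ for the operator $w(\Num)$.

\begin{lemma}\label{lem_weight}
Let $\Phi_t$ solve $i\partial_t\Phi_t=G_t\Phi_t$. Assume that $\Phi_0$ lies in the sectors $k\leq N$, has norm at most one, and satisfies the $\ell$-th moment condition. Then for $0\leq t\leq T$,
\begin{equation}\label{weight_bound}
\|w^{\ell/2}\Phi_t\|^2\leq A_\ell(t)\Big(\frac\Lambda\rho\Big)^{\ell},\qquad A_\ell(t)=2^\ell(1+c_\ell)\,e^{C_\ell bt}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=w^{\ell/2}$. The commutator $[f,G]$ is banded, with blocks $(f(l)-f(k))G_{lk}$. Let $|l-k|\leq2$. The block vanishes unless $\min\{\nu_l,\nu_k\}<1$. In that case $\nu_k\leq3$ by \eqref{neighbors}, so $\|G_{lk}\|\leq Cb(k+\Lambda)$ by Lemma~\ref{lem_gen}.

The ratio $w(l)/w(k)$ lies between $1$ and $\nu_l/\nu_k$. It therefore belongs to $[\frac13,3]$ and differs from $1$ by at most $2/(k+\Lambda)$. The mean value theorem gives $|f(l)-f(k)|\leq C_\ell f(k)/(k+\Lambda)$. Hence the block has norm at most $C_\ell bf(k)$, and by \eqref{band},
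\[
\frac{d}{dt}\|f\Phi_t\|^2=2\,\Im\scp{f\Phi_t}{[f,G_t]\Phi_t}\leq C_\ell b\,\|f\Phi_t\|^2 .
\]
Since $w(k)\leq\Lambda(k/N+1/\rho)$, the moment condition gives $\|f\Phi_0\|^2\leq2^\ell(1+c_\ell)(\Lambda/\rho)^\ell$. The claim follows from Gronwall's lemma.
\end{proof}

For $k\leq N$ we have $(k/N)^\ell\leq\Lambda^{-\ell}w(k)^\ell+w(k)^j$: the first term suffices if $\nu_k\leq1$, and the second equals one otherwise. Thus \eqref{weight_bound} implies \eqref{moments}.

\subsection{Proofs of the Main Results}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The left-hand side of \eqref{main_bound} is at most $2$, so we may assume $\rho\geq1$. Let $\delta=\|\Psi_N^0-J_0\chi_0\|$. In this proof, $\Phi_t$ is the solution of $i\partial_t\Phi_t=G_t\Phi_t$ with $\Phi_0=\sum_{k\leq N}\chi_0^{(k)}$. Then $J_t\Gamma_t\Phi_t=e^{-itH_N}J_0\chi_0$, and therefore
\begin{equation}\label{reduction}
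\|\Psi_N^t-J_t\chi_t\|\leq\delta+\|\Phi_t-\xi_t\|,\qquad \|\Phi_0-\xi_0\|^2=1-\|J_0\chi_0\|^2\leq2\big(1-\|J_0\chi_0\|\big)\leq2\delta .
\end{equation}

Let $\Pi$ be the projector onto the sectors with $\nu_k\leq1$. Then
\[
i\partial_t\,\Pi\Phi_t=B_t\,\Pi\Phi_t+R_t\Phi_t,\qquad R_t:=\Pi G_t-B_t\Pi .
\]
We estimate the blocks $R_{lk}$ with $|l-k|\leq2$ by Lemma~\ref{lem_gen}.
\begin{itemize}
\item If $\nu_l,\nu_k\leq1$, then $R_{lk}=G_{lk}-B_{lk}$ has norm at most $Cb\rho\,\nu_k^{3/2}$.
\item If $\nu_l,\nu_k>1$, then $R_{lk}=0$.
\item Otherwise $\frac13\leq\nu_k\leq3$ by \eqref{neighbors}, and $R_{lk}$, which is $G_{lk}$ or $-B_{lk}$, has norm at most $Cb\rho$.
\end{itemize}
In all cases $\|R_{lk}\|\leq Cb\rho\,w(k)^{3/2}$. Together with \eqref{band}, and since $w=1$ on the range of $1-\Pi$, this gives
\begin{equation}\label{errors}
\|R_t\Phi_t\|\leq Cb\rho\,\|w^{3/2}\Phi_t\|,\qquad\|(1-\Pi)\Phi_t\|\leq\|w^{3/2}\Phi_t\| .
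\end{equation}

The vector $\Pi\Phi_t$ lies in a fixed finite set of sectors, so we may differentiate $\|\Pi\Phi_t\|^2$ and $\scp{\xi_t}{\Pi\Phi_t}$ componentwise. The terms with $B_t$ cancel by symmetry. As $\|\xi_t\|$ is constant, we find
\[
\frac{d}{dt}\|\Pi\Phi_t-\xi_t\|^2=2\,\Im\scp{\Pi\Phi_t-\xi_t}{R_t\Phi_t}\leq2\,\|\Pi\Phi_t-\xi_t\|\,\|R_t\Phi_t\| .
\]
We integrate this inequality, remove $\Pi$ at times $0$ and $t$, and apply \eqref{reduction}, \eqref{errors} and Lemma~\ref{lem_weight} with $\ell=3$. The result is
\begin{align*}
\|\Phi_t-\xi_t\|&\leq\|\Phi_0-\xi_0\|+\|(1-\Pi)\Phi_0\|+\|(1-\Pi)\Phi_t\|+\int_0^t\|R_s\Phi_s\|\,ds\\
&\leq\sqrt{2\delta}+C(1+b\rho t)\sqrt{1+c_3}\;e^{Cbt}\Big(\frac\Lambda\rho\Big)^{3/2}.
\end{align*}
Finally, $1+b\rho t\leq\rho e^{bt}$ because $\rho\geq1$, and $\delta+\sqrt{2\delta}\leq3\sqrt\delta$ because $\delta\leq2$. Hence \eqref{reduction} gives \eqref{main_bound}.
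\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sound}]
Let $j=\lceil1/\varepsilon\rceil$. The condition $1\leq\Lambda\leq c\rho^{1-\varepsilon}$ bounds $\rho$ from below. Thus $\Lambda/\rho$ and $\rho(\Lambda/\rho)^j$ are bounded in terms of $c$ and $\varepsilon$. We drop the index $t$ and let a subscript $1$ denote action on the first variable. By symmetry of $\Psi_N$ and \eqref{moments} with $\ell=1$,
\[
\alpha:=\|q_1\Psi_N\|^2=\sum_{k=0}^N\frac kN\,\|P_kJ^*\Psi_N\|^2\leq\frac{D'(t)}{\rho},
\]
where $D'(t)$ is a constant multiple of $A_1(t)+A_j(t)$. By \eqref{ref_split} we can write $\Lambda^{1/2}(1-q_1)\Psi_N=(\varphi^{(\refe)}+\epsilon)\otimes\psi$ with $\|\psi\|^2=1-\alpha$. Therefore
\[
\big\|\Lambda^{1/2}q_1^{(\refe)}\Psi_N-\epsilon\otimes\psi\big\|\leq\|p^{(\refe)}\epsilon\|+\sqrt{\Lambda\alpha}\leq d:=M\Lambda^{-1/2}+\sqrt{D'(t)\Lambda/\rho}.
\]
The rank-one operators built from the two vectors on the left thus differ by at most $d(2M+d)$ in trace norm. Their partial traces over $x_2,\dots,x_N$ are $\Lambda q^{(\refe)}\gamma q^{(\refe)}$ and $(1-\alpha)|\epsilon\rangle\langle\epsilon|$. The partial trace does not increase the trace norm, and $\alpha\leq\sqrt{\Lambda\alpha}\leq d$, so
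\[
\Big\|\Lambda\,q^{(\refe)}\gamma\,q^{(\refe)}-|\epsilon\rangle\langle\epsilon|\Big\|_{\mathrm{tr}}\leq d\,(2M+d+M^2).
\]
Since $d$ is bounded uniformly in $\Lambda$ and $\rho$, this is the claim.
\end{proof}

\end{document}
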